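\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem,esint}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title[Sharp Sobolev regularity of compositions]{Sharp Sobolev regularity of compositions of $BV$-functions with variable paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which fractional Sobolev spaces contain all compositions of functions of bounded variation with paths that have a given Sobolev regularity and satisfy the variability condition of Hinz, T\"olle and Viitasaari. The admissible range contains its boundary, can be larger than Sobolev embedding predicts, and depends on the dimension of the state space. We deduce an optimal condition for the existence of Stieltjes type integrals. For paths with H\"older continuous Sobolev regularity in high dimensions we show that the set of all compositions is precisely a Triebel--Lizorkin space.
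\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^k$ be a bounded Lipschitz domain; the case to keep in mind is $D=(0,T)$. We call a Borel map $X:D\to\R^n$ a \emph{path}, also if $k\geq 2$. This article answers the following question: if $X$ belongs to a fractional Sobolev space $W^{\theta,q}$ and $\varphi:\R^n\to\R$ is of bounded variation, to which spaces $W^{\beta,r}$ must $\varphi\circ X$ belong? Some hypothesis linking $X$ and $\varphi$ is needed, because the path could stay in a set on which $\varphi$ has no well-defined values.

Hinz, T\"olle and Viitasaari introduced such a hypothesis in \cite{HTV20}. The path is \emph{$(s,p)$-variable} if the Riesz potential of order $1-s$ of the gradient measure of $\varphi$ is $p$-integrable along it. They treated H\"older paths in \cite{HTV20}. Their main result in \cite[Theorem 5.11]{HTV22} states that for $k=1$ and $p,q,r\geq 1$ an $(s,p)$-variable path in $W^{\theta,q}$ satisfies $\varphi\circ X\in W^{\beta,r}$ if
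\begin{equation}\label{E:old}
\beta<s\theta\qquad\text{and}\qquad \frac1p+\frac sq\leq\frac1r .
\end{equation}
The result is restated in this form in \cite{HTV24}, and the underlying estimate is extended to bounded domains of $\R^k$ in \cite[Section 5]{HTV25}. One-dimensional predecessors are \cite{CLV,Yaskov}. Condition (\ref{E:old}) leaves out $\beta=s\theta$, and it is void if $\frac1p+\frac sq>1$. In particular it gives nothing for discontinuous paths in the basic case $p=1$, as pointed out in \cite[Remark 5.12]{HTV22}. We are not aware of any earlier result on its optimality.

Our main result, Theorem \ref{T:main}, replaces (\ref{E:old}) by a necessary and sufficient condition. For $0<p\leq+\infty$ and $1\leq q,r\leq+\infty$, all such compositions lie in $W^{\beta,r}$ if and only if
\begin{equation}\label{E:new}
\beta\leq s\theta-\min\Big\{k,\ \theta\Big(\frac{1}{p(n-1+s)}+\frac1q\Big)^{-1}\Big\}\Big(\frac1p+\frac sq-\frac1r\Big)_+ .
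\end{equation}
The first entry of the minimum is the slope of the Sobolev embedding. The second reflects the finite mass of the gradient measure, and it is the relevant one whenever $\theta q\leq k$. For $p\geq1$ and $r=1$ the right hand side of (\ref{E:new}) is always positive, so $(s,1)$-variability does suffice for discontinuous paths. For bounded $\varphi$ the sharp condition is (\ref{E:new}) with $n=1$, Theorem \ref{T:variant}.

We add two further results. Corollary \ref{C:integral} gives the exact range of exponents for which $\int\varphi(X)\,dg$ exists for continuous Sobolev integrators $g$; it includes the critical case of Young's condition. Theorem \ref{T:class} goes beyond the Sobolev scale: if $k=1$, $\theta q>1$ and $n$ is large, then a function is a composition of the above kind \emph{if and only if} it belongs to a certain Triebel--Lizorkin space. All statements are deterministic. For specific processes probabilistic methods can give more, see for instance \cite{MP24}.

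The proofs start, as in \cite{HTV20,HTV22}, from a telescoping estimate for $\varphi(x)-\varphi(y)$, cf. \cite{AK}. In those articles the resulting sum over scales is bounded by a maximal function. We keep the sum, and estimate each scale by a level set integral of the type studied by Nguyen \cite{Nguyen}. This is combined with Hedberg's splitting argument \cite{Hedberg}. The counterexamples are chirps, cf. \cite{JM}. Theorem \ref{T:class} adapts Assouad's embedding construction \cite{Assouad} and the factorization of sequence spaces of Frazier and Jawerth \cite{FJ}, and it is akin to the trace theorems in \cite{JW}.

Section \ref{S:pot} contains pointwise estimates for $BV$-functions. In Section \ref{S:var} we state the main result and prove the sufficiency of (\ref{E:new}); necessity is proved in Section \ref{S:opt}. Integrals are discussed in Section \ref{S:int} and the class of all compositions in Section \ref{S:class}.

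\section{Riesz potentials and mean oscillations}\label{S:pot}

We write $|E|$ for the Lebesgue measure of $E$ and $f_E=\fint_Ef$ for the mean of $f$ over $E$. We put $1/\infty=0$. Unless stated otherwise, constants $c>0$ depend only on $D$, the dimensions and the exponents involved. For $0<\beta<1$ and $1\leq r<+\infty$ let
\[[f]_{\beta,r}=\Big(\int_D\int_D\frac{|f(t)-f(\tau)|^r}{|t-\tau|^{k+\beta r}}\,d\tau\,dt\Big)^{1/r},\]
and let $[f]_{\beta,\infty}$ be the essential supremum of $|f(t)-f(\tau)|\,|t-\tau|^{-\beta}$. The space $W^{\beta,r}(D)$ consists of all $f\in L^r(D)$ with $[f]_{\beta,r}<+\infty$, and similarly for $\R^n$-valued maps. Thus $W^{\beta,\infty}$ is the H\"older space $C^\beta$, as in \cite{HTV22}. We use continuous representatives whenever they exist. Since $D$ is bounded, a measurable real-valued $f$ with $[f]_{\beta,r}<+\infty$ is in $L^r(D)$ by Fubini's theorem, and $[f]_{\beta',r}\leq c[f]_{\beta,r}$ for $\beta'<\beta$. We need the Sobolev embedding
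\begin{equation}\label{E:Sob}
[X]_{\tilde\theta,\tilde q}\leq c\,[X]_{\theta,q}\quad\text{if}\quad 1\leq q<\tilde q\leq+\infty,\quad 0<\tilde\theta<\theta<1,\quad \tilde\theta-\frac{k}{\tilde q}=\theta-\frac kq,
\end{equation}
see \cite[2.7.1]{Triebel83} together with the extension theorem \cite[Theorem 5.4]{DNPV}.

The \emph{Riesz potential} of order $1-s$, $0<s<1$, of a measure $\mu$ on $\R^n$ is, up to normalization,
\begin{equation}\label{E:pot}
U^{1-s}\mu(x)=\int_{\R^n}|x-z|^{1-s-n}\mu(dz)=(n-1+s)\int_0^\infty a^{1-n-s}\mu(B(x,a))\,\frac{da}{a}.
\end{equation}
Let $\varphi\in BV(\R^n)$, that is, $\varphi$ is integrable and its gradient is a measure with finite total variation $\|D\varphi\|$. By Poincar\'e's inequality, \cite[Remark 3.45]{AFP}, its \emph{mean oscillation} satisfies
\begin{equation}\label{E:Poincare}
\omega(x,a):=\fint_{B(x,a)}|\varphi-\varphi_{B(x,a)}|\,dz\leq c\,a^{1-n}\|D\varphi\|(B(x,a)).
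\end{equation}
The triangle inequality gives
\begin{equation}\label{E:compare}
\omega(x,a)+|\varphi_{B(x,a)}-\varphi_{B(y,a')}|\leq c\,\omega(y,a')\quad\text{if $B(x,a)\subset B(y,a')$ and $a'\leq 4a$.}
\end{equation}
For $0<\sigma<1$ and $0<R\leq+\infty$ we set
\[O_{\sigma,R}(x):=\int_0^R a^{-\sigma}\omega(x,a)\,\frac{da}{a},\qquad O_\sigma:=O_{\sigma,\infty}.\]
By (\ref{E:pot}) and (\ref{E:Poincare}),
\begin{equation}\label{E:OU}
O_s(x)\leq c\,U^{1-s}\|D\varphi\|(x),\qquad x\in\R^n.
\end{equation}
A number $\widetilde\varphi(x)$ is the \emph{approximate limit} of $\varphi$ at $x$ if $\fint_{B(x,a)}|\varphi-\widetilde\varphi(x)|\,dz\to0$ as $a\to0$. The next lemma is a form of the classical telescoping estimate, cf. \cite[Proposition C.1]{HTV20}.

\begin{lemma}\label{L:twopoint}
Suppose that $U^{1-s}\|D\varphi\|$ is finite at $x$ and $y$. Then $\widetilde\varphi(x)$ and $\widetilde\varphi(y)$ exist, and
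\begin{align}
|\widetilde\varphi(x)-\varphi_{B(x,\rho)}|&\leq c\int_0^{2\rho}\omega(x,a)\,\frac{da}{a},\qquad\rho>0,\label{E:onepoint}\\
|\widetilde\varphi(x)-\widetilde\varphi(y)|&\leq c\int_0^{4|x-y|}\big(\omega(x,a)+\omega(y,a)\big)\,\frac{da}{a}.\label{E:twopoint}
\end{align}
\end{lemma}

\begin{proof}
Let $\rho_j=2^{-j}\rho$. By (\ref{E:compare}),
\[|\varphi_{B(x,\rho_{j+1})}-\varphi_{B(x,\rho_j)}|\leq c\,\omega(x,\rho_j)\leq c\int_{\rho_j}^{2\rho_j}\omega(x,a)\,\frac{da}{a},\]
and the right hand side is summable over $j\geq0$ by (\ref{E:OU}). So the means converge and $\omega(x,\rho_j)\to0$. Their limit is therefore the approximate limit, and (\ref{E:onepoint}) holds. For (\ref{E:twopoint}) apply (\ref{E:onepoint}) to the balls $B(y,|x-y|)\subset B(x,2|x-y|)$ and compare the two means by (\ref{E:compare}).
\end{proof}

The second lemma is Hedberg's argument \cite{Hedberg}.

\begin{lemma}\label{L:Hedberg}
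Let $0<\sigma<s<1$ and $e>-\sigma$. If $\omega(x,a)\leq Ka^{-e}$ for all $0<a<R$, then
\[O_{\sigma,R}(x)\leq c\,K^{1-b}\,O_s(x)^b,\qquad b=\frac{e+\sigma}{e+s}.\]
\end{lemma}

\begin{proof}
We may assume that $K$ and $O_s(x)$ are positive and finite. Splitting the integral at $a=\rho$ gives $O_{\sigma,R}(x)\leq\rho^{s-\sigma}O_s(x)+(e+\sigma)^{-1}K\rho^{-e-\sigma}$. Choose $\rho^{e+s}=K/O_s(x)$.
\end{proof}

\section{Variability and compositions}\label{S:var}

The following notion is due to \cite{HTV20}. We allow exponents $p<1$.

\begin{definition}
Let $\varphi\in BV(\R^n)$, $s\in(0,1)$ and $0<p\leq+\infty$. A path $X$ is \emph{$(s,p)$-variable with respect to $\varphi$}, in symbols $X\in V(\varphi,s,p)$, if the function
\[\mathcal U(t):=U^{1-s}\|D\varphi\|(X_t)\]
belongs to $L^p(D)$. In this case $\varphi\circ X$ is the class of $t\mapsto\widetilde\varphi(X_t)$, which is defined almost everywhere by Lemma \ref{L:twopoint}.
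\end{definition}

\begin{remark}
In \cite[Definition 5.1]{HTV22} the potential is written as an integral over the closure of the range of $X$. The estimates there involve the full potential, and so does the definition in \cite[Section 3.1]{HTV24}, which we follow.
\end{remark}

Given $s,\theta\in(0,1)$, $0<p\leq+\infty$ and $1\leq q\leq+\infty$, we put $d=n-1$ and
\begin{equation}\label{E:exponents}
\frac1{r_0}=\frac1p+\frac sq,\qquad\frac1{r_1}=\frac1{p(d+s)}+\frac1q,\qquad\kappa=\min\{k,\theta r_1\},
\end{equation}
and we define the \emph{critical order}
\[\beta^*(r)=s\theta-\kappa\Big(\frac1{r_0}-\frac1r\Big)_+,\qquad 1\leq r\leq+\infty.\]

\begin{theorem}\label{T:main}
Let $s,\theta,\beta\in(0,1)$, $0<p\leq+\infty$ and $1\leq q,r\leq+\infty$.
\begin{enumerate}
\item[(i)] Let $\beta\leq\beta^*(r)$. Then $\varphi\circ X\in W^{\beta,r}(D)$ for all $\varphi\in BV(\R^n)$ and all $X\in W^{\theta,q}(D;\R^n)\cap V(\varphi,s,p)$. If $r\leq r_0$ or $\theta r_1>k$, then
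\begin{equation}\label{E:est1}
[\varphi\circ X]_{\beta,r}\leq c\,[X]_{\theta,q}^s\,\|\mathcal U\|_{L^p(D)}.
\end{equation}
Otherwise, with $\sigma=\beta^*(r)/\theta$ and $b=(d+\sigma)/(d+s)$,
\begin{equation}\label{E:est2}
[\varphi\circ X]_{\beta,r}\leq c\,[X]_{\theta,q}^\sigma\,\|\mathcal U\|_{L^p(D)}^b\,\big(\|D\varphi\|(\R^n)\big)^{1-b}.
\end{equation}
\item[(ii)] Let $\beta>\beta^*(r)$. Then there are a compactly supported $\varphi\in W^{1,1}(\R^n)$, smooth outside the origin, and a bounded continuous path $X\in W^{\theta,q}(D;\R^n)\cap V(\varphi,s,p)$ such that $\varphi\circ X\notin W^{\beta,r}(D)$.
\end{enumerate}
\end{theorem}

The dimension $n$ enters (i) only through a growth bound for $\omega$, and a better bound enlarges the range. For $0\leq d\leq n-1$ let
\[K_d(\varphi):=\sup_{x\in\R^n,\ a>0}a^d\,\omega(x,a).\]
Clearly $K_0(\varphi)\leq2\|\varphi\|_{L^\infty}$, and $K_{n-1}(\varphi)\leq c\|D\varphi\|(\R^n)$ by (\ref{E:Poincare}). Hence Theorem \ref{T:main} is the case $d=n-1$ of the following statement.

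\begin{theorem}\label{T:variant}
Let $0\leq d\leq n-1$, and use this $d$ in (\ref{E:exponents}). Then both parts of Theorem \ref{T:main} hold within the class of all $\varphi\in BV(\R^n)$ with $K_d(\varphi)<+\infty$, with $K_d(\varphi)$ in place of $\|D\varphi\|(\R^n)$ in (\ref{E:est2}). For $d=0$ the function $\varphi$ in (ii) can be chosen bounded.
\end{theorem}

\begin{remark}\label{R:main}\mbox{}
\begin{enumerate}
\item[(i)] The range (\ref{E:old}) is the part $r\leq r_0$, $\beta<s\theta$ of Theorem \ref{T:main} (i).
\item[(ii)] Since $s/r_1\leq1/r_0$, we have $\beta^*(\infty)>0$ if and only if $s\theta>k/r_0$. In this case $\varphi\circ X$ is H\"older continuous of order $s\theta-k/r_0$, and this order is optimal. All smaller orders were obtained for $k=1$ in \cite[Theorem 5.11 (ii)]{HTV22}.
\item[(iii)] If $p\geq1$, then $\beta^*(1)>0$, because $1/r_0-1\leq s/q\leq s/r_1$ and the two inequalities are not both equalities. In particular $\varphi\circ X\in L^1(D)$. For $k=p=1$ and $q<+\infty$,
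\begin{equation}\label{E:pone}
\beta^*(1)=s\max\Big\{\theta-\frac1q,\ \frac{\theta q}{q+n-1+s}\Big\}.
\end{equation}
\item[(iv)] The Lipschitz boundary is used only if $r>r_0$ and $\theta r_1>k$. In all other cases $D$ may be any bounded open set.
\end{enumerate}
\end{remark}

\begin{example}
Let $n=1$, or let $\varphi$ be bounded. Then we may take $d=0$, so that $r_1=sr_0$. If $s\theta r_0\leq k$, the sharp condition reads $\beta\leq s\theta$ and $\beta r\leq s\theta r_0$.
\end{example}

\begin{example}
Let $X$ be an isotropic $\alpha$-stable L\'evy process in $\R^n$, where $n\geq2$ and $1<\alpha<\min\{2,n-1+s\}$. Suppose that $\int|x|^{\alpha-n+1-s}\|D\varphi\|(dx)<+\infty$. Then almost surely $X\in V(\varphi,s,1)$, see \cite[Example 5.7]{HTV22}. For $1\leq q<\alpha$ we have $\mathbb E|X_t-X_\tau|^q=c|t-\tau|^{q/\alpha}$, so almost surely $X\in W^{\theta,q}$ for $\theta<1/\alpha$. Condition (\ref{E:old}) is void here, while (\ref{E:pone}) shows that almost surely $\varphi\circ X\in W^{\beta,1}(0,T)$ for all $\beta<s/(\alpha+n-1+s)$.
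\end{example}

We turn to the proof of part (i). For $X\in W^{\theta,q}(D;\R^n)$ let
\[G(t):=\Big(\int_D\frac{|X_t-X_\tau|^q}{|t-\tau|^{k+\theta q}}\,d\tau\Big)^{1/q}\]
if $q<+\infty$, and $G(t):=[X]_{\theta,\infty}$ if $q=+\infty$. In both cases $\|G\|_{L^q(D)}=[X]_{\theta,q}$.

\begin{lemma}\label{L:level}
Let $0<m<+\infty$ with $m\leq q$. For all $t\in D$ and $a>0$,
\[\int_{\{\tau\in D:\ |X_t-X_\tau|>a\}}\frac{d\tau}{|t-\tau|^{k+\theta m}}\leq c\Big(\frac{G(t)}{a}\Big)^m.\]
\end{lemma}

\begin{proof}
We may assume $0<G(t)<+\infty$. Let $h=(a/G(t))^{1/\theta}$. The region $|t-\tau|\geq h$ contributes at most $ch^{-\theta m}$. The region $|t-\tau|<h$ contributes nothing if $q=+\infty$, and otherwise at most $a^{-q}h^{\theta(q-m)}G(t)^q=h^{-\theta m}$.
\end{proof}

This yields a multiplicative estimate without loss of smoothness.

\begin{proposition}\label{P:key}
Let $\varphi\in BV(\R^n)$ and $X\in W^{\theta,q}(D;\R^n)\cap V(\varphi,s,p)$. Let $\sigma\in(0,1)$, let $1\leq r,u\leq+\infty$ satisfy $\frac\sigma q+\frac1u\leq\frac1r$, and let $R\in(0,+\infty]$ satisfy $R\geq4\diam X(D)$. Then
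\[[\varphi\circ X]_{\sigma\theta,r}\leq c\,[X]_{\theta,q}^\sigma\,\|O_{\sigma,R}(X_\cdot)\|_{L^u(D)}.\]
\end{proposition}

\begin{proof}
Write $f=\varphi\circ X$. By (\ref{E:twopoint}), for almost all $(t,\tau)$,
\[|f(t)-f(\tau)|\leq c\big(A(t,\tau)+A(\tau,t)\big),\qquad A(t,\tau):=\int_0^R\mathbf 1_{\{|X_t-X_\tau|>a/4\}}\,\omega(X_t,a)\,\frac{da}{a}.\]
If $r=+\infty$, then $q=u=+\infty$, and it suffices to note that $A(t,\tau)\leq(4|X_t-X_\tau|)^\sigma O_{\sigma,R}(X_t)$. Let $r<+\infty$. Then $\sigma r\leq q$. For fixed $t$, Minkowski's integral inequality and Lemma \ref{L:level} with $m=\sigma r$ give
\[\Big(\int_D\frac{A(t,\tau)^r}{|t-\tau|^{k+\sigma\theta r}}\,d\tau\Big)^{1/r}\leq c\int_0^R\Big(\frac{G(t)}{a}\Big)^\sigma\omega(X_t,a)\,\frac{da}{a}=c\,G(t)^\sigma O_{\sigma,R}(X_t).\]
By symmetry $[f]_{\sigma\theta,r}\leq c\|G^\sigma O_{\sigma,R}(X_\cdot)\|_{L^r(D)}$. H\"older's inequality completes the proof.
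\end{proof}

\begin{proof}[Proof of part (i) of Theorems \ref{T:main} and \ref{T:variant}]
It suffices to prove the estimates, and we may assume $\beta=\beta^*(r)>0$. Write $f=\varphi\circ X$ and recall from (\ref{E:OU}) that $O_s(X_t)\leq c\,\mathcal U(t)$.

\emph{Case 1: $r\leq r_0$.} Here $\beta=s\theta$. Apply Proposition \ref{P:key} with $\sigma=s$, $u=p$ and $R=+\infty$.

\emph{Case 2: $r>r_0$ and $\theta r_1\leq k$.} Here $\sigma=\beta/\theta=s-r_1(\frac1{r_0}-\frac1r)$ lies in $(0,s)$. Lemma \ref{L:Hedberg} with $e=d$ gives $O_\sigma(X_t)\leq cK_d(\varphi)^{1-b}\mathcal U(t)^b$. Since
\[\frac\sigma q+\frac bp=\frac1{r_0}-\frac{s-\sigma}{r_1}=\frac1r,\]
Proposition \ref{P:key} applies with $u=p/b$ and gives (\ref{E:est2}) with $K_d(\varphi)$.

In the two remaining cases $r>r_0$ and $\theta r_1>k$. Then $\theta':=\theta-k/q>0$ and
\[\beta=s\theta'-\frac kp+\frac kr.\]

\emph{Case 3: $r_0<r\leq p$.} Define $\tilde q\in(q,+\infty]$ by $\frac1p+\frac s{\tilde q}=\frac1r$ and put $\tilde\theta=\theta'+k/\tilde q$. Then $s\tilde\theta=\beta$, and (\ref{E:est1}) follows from (\ref{E:Sob}) and Case 1 with $(\tilde\theta,\tilde q)$ in place of $(\theta,q)$.

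\emph{Case 4: $r>p$.} By (\ref{E:Sob}), $L:=[X]_{\theta',\infty}\leq c[X]_{\theta,q}$, and we may assume $L>0$. Put $R=4L(\diam D)^{\theta'}$ and $\eta=k/(p\theta')$. Let $t\in D$, $0<a<R$ and $h=(a/L)^{1/\theta'}$. If $\tau\in D\cap B(t,h)$, then $B(X_t,a)\subset B(X_\tau,2a)$, so by (\ref{E:compare})
\[\omega(X_t,a)\leq c\int_{2a}^{4a}\omega(X_\tau,a')\,\frac{da'}{a'}\leq c\,a^s\,\mathcal U(\tau).\]
As $D$ is Lipschitz and $h\leq c\diam D$, we have $|D\cap B(t,h)|\geq c^{-1}h^k$. Averaging $p$-th powers over this set gives
\begin{equation}\label{E:growth}
\omega(X_t,a)\leq c\,L^\eta\,\|\mathcal U\|_{L^p(D)}\,a^{s-\eta},\qquad t\in D,\quad 0<a<R.
\end{equation}
Put $\sigma=\beta/\theta'=s-\eta(1-p/r)\in(0,s)$. If $r=+\infty$, then (\ref{E:growth}) and (\ref{E:twopoint}) give
\[|f(t)-f(\tau)|\leq cL^\eta\|\mathcal U\|_{L^p(D)}|X_t-X_\tau|^\sigma\leq cL^s\|\mathcal U\|_{L^p(D)}|t-\tau|^\beta\]
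almost everywhere. If $r<+\infty$, then Lemma \ref{L:Hedberg} applies with $e=\eta-s$, because $e+\sigma=\eta p/r>0$. It gives
\[O_{\sigma,R}(X_t)\leq c\big(L^\eta\|\mathcal U\|_{L^p(D)}\big)^{1-p/r}\,\mathcal U(t)^{p/r}.\]
Proposition \ref{P:key} with $(\theta',\infty)$ in place of $(\theta,q)$ and $u=r$ now yields
\[[f]_{\beta,r}\leq cL^{\sigma+\eta(1-p/r)}\|\mathcal U\|_{L^p(D)}=cL^s\|\mathcal U\|_{L^p(D)}.\qedhere\]
\end{proof}

\section{Optimality of the exponents}\label{S:opt}

One family of examples proves part (ii) in all cases. After a translation we may assume $0\in D$. For $H>1$, $\gamma>0$ and $\nu\in(1-n,1)\setminus\{0,s\}$ let
\begin{equation}\label{E:chirp}
X_t=|t|^\gamma\big(2+\sin|t|^{1-H}\big)\,e_1,\qquad\varphi(x)=|x|^\nu\chi(x).
\end{equation}
Here $X_0=0$, $e_1\in\R^n$ is a unit vector, and $\chi\in C_c^\infty(\R^n)$ equals one on a ball containing the closure of $X(D)$. The path is bounded and continuous. We have $|\nabla\varphi(x)|\leq c|x|^{\nu-1}$ and $\varphi\in W^{1,1}(\R^n)$. In this section constants may depend on $X$ and $\varphi$.

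\begin{proposition}\label{P:chirp}
Let $X$ and $\varphi$ be as in (\ref{E:chirp}).
\begin{enumerate}
\item[(i)] If $\gamma>\theta H-\frac kq$, then $X\in W^{\theta,q}(D;\R^n)$.
\item[(ii)] If $\nu>s-\frac k{p\gamma}$, then $X\in V(\varphi,s,p)$.
\item[(iii)] If $\gamma\nu+\frac kr<\beta H$, then $\varphi\circ X\notin W^{\beta,r}(D)$.
\item[(iv)] If $0\leq d\leq n-1$ and $\nu>-d$, then $K_d(\varphi)<+\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We claim that for $t,\tau\in D$ with $|\tau|\leq|t|$,
\[|X_t-X_\tau|\leq c\,|t|^\gamma\min\big\{1,\ |t-\tau|\,|t|^{-H}\big\}.\]
The bound $c|t|^\gamma$ is obvious, and it settles the case $|\tau|<|t|/2$, where $|t-\tau|\geq c^{-1}|t|^H$. If $|\tau|\geq|t|/2$, use that the derivative of $u\mapsto u^\gamma(2+\sin u^{1-H})$ is bounded by $cu^{\gamma-H}$ for $u\leq\diam D$. For $q<+\infty$, symmetry and integration in $\tau$ now give $[X]_{\theta,q}^q\leq c\int_D|t|^{(\gamma-\theta H)q}dt<+\infty$. For $q=+\infty$ use $\min\{1,y\}\leq y^\theta$.

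(ii) If $\nu>s$, then $|x-z|^{1-s-n}|z|^{\nu-1}\leq|x-z|^{\nu-s-n}+|z|^{\nu-s-n}$, and $\mathcal U$ is bounded. If $\nu<s$, then by scaling
\[U^{1-s}\|D\varphi\|(x)\leq c\int_{\R^n}|x-z|^{1-s-n}|z|^{\nu-1}dz=c\,|x|^{\nu-s};\]
the integral converges because $1-n<\nu<s<1$. As $|X_t|\geq|t|^\gamma$, we get $\mathcal U(t)\leq c|t|^{-\gamma(s-\nu)}$, and $\gamma(s-\nu)<k/p$.

(iii) Let $f=\varphi\circ X$, $u_j=(2\pi j)^{-1/(H-1)}$ and
\[A_j^\pm=\big\{t\in\R^k:\ |t|^{1-H}\in2\pi j\pm[\tfrac\pi4,\tfrac{3\pi}4]\big\}.\]
For large $j$ these disjoint shells lie in $D$. Their widths and the gap between $A_j^+$ and $A_j^-$ are comparable to $u_j^H$, and on them $|t|/u_j\to1$ uniformly as $j\to\infty$. On $A_j^\pm$ we have $\pm\sin|t|^{1-H}\geq1/\sqrt2$. Since $\nu\neq0$, it follows that for large $j$
\[|f(t)-f(\tau)|\geq c^{-1}u_j^{\gamma\nu},\qquad t\in A_j^+,\quad\tau\in A_j^-.\]
For each $t\in A_j^+$ the set $A_j^-\cap B(t,cu_j^H)$ has measure at least $c^{-1}u_j^{Hk}$. Moreover, $|A_j^+|\geq c^{-1}u_j^{k-1+H}\geq c^{-1}j^{-1}u_j^k$. Hence for $r<+\infty$
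\[[f]_{\beta,r}^r\geq c^{-1}\sum_{j\geq j_0}j^{-1}u_j^{k+(\gamma\nu-\beta H)r}=+\infty.\]
For $r=+\infty$ we similarly get $[f]_{\beta,\infty}\geq c^{-1}\sup_{j\geq j_0}u_j^{\gamma\nu-\beta H}=+\infty$.

(iv) We have $\omega(x,a)\leq2\fint_{B(x,a)}|\varphi|\leq c\min\{a^{\min\{\nu,0\}},a^{-n}\}\leq ca^{-d}$.
\end{proof}

\begin{proof}[Proof of part (ii) of Theorems \ref{T:main} and \ref{T:variant}]
Let $\beta>\beta^*(r)$. There is some $H>k/\kappa=\max\{1,k/(\theta r_1)\}$ such that
\begin{equation}\label{E:H}
\beta>s\theta-\frac kH\Big(\frac1{r_0}-\frac1r\Big).
\end{equation}
Indeed, take $H$ close to $k/\kappa$ if $r>r_0$, and $H$ large if $r\leq r_0$. Put $\gamma_0=\theta H-k/q$. Since $\theta H>k/r_1$, we have $\gamma_0>\frac k{p(d+s)}\geq0$. Therefore $\nu_0:=s-\frac k{p\gamma_0}$ lies in $(-d,s]$. By (\ref{E:H}),
\[\gamma_0\nu_0+\frac kr=s\theta H-\frac k{r_0}+\frac kr<\beta H.\]
Choose $\gamma>\gamma_0$ close to $\gamma_0$, and then $\nu\notin\{0,s\}$ slightly larger than $s-\frac k{p\gamma}$. Then $-d<\nu<1$ and $\gamma\nu+k/r<\beta H$, so all four parts of Proposition \ref{P:chirp} apply. If $d=0$, then $\nu>0$ and $\varphi$ is bounded.
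\end{proof}

\section{Existence of Stieltjes type integrals}\label{S:int}

Let $k=1$ and $D=(0,T)$. Let $\mathcal D_j$ be the partition of $[0,T)$ into $2^j$ half-open intervals of equal length, and let $\mathcal D=\bigcup_{j\geq0}\mathcal D_j$. For continuous $g:[0,T]\to\R$ let $g_j$ be its piecewise linear interpolation at the endpoints of the intervals in $\mathcal D_j$. For $f\in L^1(0,T)$ we set
\begin{equation}\label{E:integral}
\int_0^Tf\,dg:=\lim_{j\to\infty}\int_0^Tf(t)\,g_j'(t)\,dt
\end{equation}
if the limit exists in $\R$. For $g\in C^1$ this is $\int_0^Tfg'\,dt$. The construction amounts to pairing Haar and Schauder expansions, an idea used in \cite{CKR,GIP}.

\begin{corollary}\label{C:integral}
Let $s,\theta\in(0,1)$, $1\leq p,q\leq+\infty$, $1<v\leq+\infty$ and $\frac1v<\delta<1$. The integral $\int_0^T\varphi(X)\,dg$ exists for all $\varphi\in BV(\R^n)$, $X\in W^{\theta,q}(0,T;\R^n)\cap V(\varphi,s,p)$ and $g\in W^{\delta,v}(0,T)$ if and only if
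\begin{equation}\label{E:Young}
s\theta+\delta\geq1+\kappa\Big(\frac1p+\frac sq+\frac1v-1\Big)_+ .
\end{equation}
In this case, with $f=\varphi\circ X$ and $\frac1r+\frac1v=1$,
\[\Big|\int_0^Tf\,dg-f_{(0,T)}\big(g(T)-g(0)\big)\Big|\leq c\,[f]_{1-\delta,r}\,[g]_{\delta,v},\]
and $[f]_{1-\delta,r}$ is bounded by (\ref{E:est1}) or (\ref{E:est2}).
\end{corollary}

\begin{remark}
The condition in \cite[Corollary 6.4]{HTV22} is (\ref{E:Young}) with strict inequality and with $1$ in place of $\kappa\leq1$. That result uses Z\"ahle's integral \cite{Zahle}, and it also allows $\delta v\leq1$, which we do not consider.
\end{remark}

Let $I^-$ and $I^+$ be the halves of $I\in\mathcal D$, and write $g(I)$ for the increment of $g$ over $I$. We use two classical facts, see \cite[Theorems 2.13 and 3.1]{Triebel10} and \cite{CKR}.
\begin{enumerate}
\item[(H)] Let $1\leq r<+\infty$ and $0<\beta<\frac1r$. A function $f\in L^1(0,T)$ is in $W^{\beta,r}(0,T)$ if and only if the numbers $a_I=|I|^{1/r-\beta}(f_{I^-}-f_{I^+})$ form a sequence in $\ell^r(\mathcal D)$, and $\|a\|_{\ell^r}\leq c[f]_{\beta,r}$.
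\item[(S)] Let $1<v\leq+\infty$ and $\frac1v<\delta<1$. For $g\in W^{\delta,v}(0,T)$ the numbers $b_I=|I|^{1/v-\delta}(g(I^-)-g(I^+))$ satisfy $\|b\|_{\ell^v}\leq c[g]_{\delta,v}$, and every $b\in\ell^v(\mathcal D)$ arises from some such $g$.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{C:integral}]
Let $\beta=1-\delta$ and $\frac1r=1-\frac1v$. Then $0<\beta<\frac1r$, and (\ref{E:Young}) says that $\beta\leq\beta^*(r)$. By Remark \ref{R:main} (iii), $f\in L^1(0,T)$. The integrals on the right of (\ref{E:integral}) equal $J_j=\sum_{I\in\mathcal D_j}f_I\,g(I)$, and
\[J_{j+1}-J_j=\frac12\sum_{I\in\mathcal D_j}(f_{I^-}-f_{I^+})\big(g(I^-)-g(I^+)\big)=\frac12\sum_{I\in\mathcal D_j}a_Ib_I.\]
If $\beta\leq\beta^*(r)$, then Theorem \ref{T:main} (i), (H), (S) and H\"older's inequality give convergence and the estimate. If $\beta>\beta^*(r)$, take $\varphi$ and $X$ from Theorem \ref{T:main} (ii). Then $a\notin\ell^r$ by (H), so there is $b\in\ell^v$ with $a_Ib_I\geq0$ and $\sum_Ia_Ib_I=+\infty$. For a corresponding $g$ from (S) we have $J_j\to+\infty$.
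\end{proof}

\section{The class of all compositions}\label{S:class}

Theorem \ref{T:main} is optimal among Sobolev spaces. In this section we identify the set of all compositions itself, for $\theta q>1$ and large $n$. Let $k=1$ and $D=(0,1)$. For $I\in\mathcal D$ with center $t_I$ put
\[I^*=(t_I-4|I|,t_I+4|I|)\cap(0,1),\qquad\osc_If=\fint_{I^*}\fint_{I^*}|f(t)-f(\tau)|\,d\tau\,dt.\]
For $0<\beta<1$ and $0<r,w<+\infty$ let $F^\beta_{r,w}(0,1)$ be the set of all $f\in L^1(0,1)$ such that
\[\Big(\sum_{I\in\mathcal D}\big(|I|^{-\beta}\osc_If\big)^w\,\mathbf 1_I\Big)^{1/w}\in L^r(0,1).\]
If $\beta>\max\{\frac1r,\frac1w\}-1$, as is the case below, this is the usual Triebel--Lizorkin space, \cite[Sections 3.5.1 and 5.2.1]{Triebel92}. Our proof uses only the definition just given.

\begin{theorem}\label{T:class}
Let $s,\theta\in(0,1)$, $1\leq p<+\infty$ and $\frac1\theta<q\leq+\infty$. Put $\frac1{r_0}=\frac1p+\frac sq$ and $\frac1w=1+\frac sq$, and let
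\[\mathcal C_n=\big\{\varphi\circ X:\ \varphi\in BV(\R^n),\ X\in W^{\theta,q}(0,1;\R^n)\cap V(\varphi,s,p)\big\}.\]
\begin{enumerate}
\item[(i)] For every $n\geq1$ we have $\mathcal C_n\subset F^{s\theta}_{r_0,w}(0,1)$.
\item[(ii)] There is $n_0$, depending only on $\theta$ and $q$, such that $\mathcal C_n=F^{s\theta}_{r_0,w}(0,1)$ for all $n\geq n_0$.
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(i)] For $p=1$ and $q=+\infty$, the basic case of \cite{HTV20}, and for $n\geq n_0$, the compositions are exactly the elements of $W^{s\theta,1}(0,1)$.
\item[(ii)] Some restriction in (ii) is necessary: if $\theta r_1<1$, then Theorem \ref{T:main} gives more regularity than a general element of $F^{s\theta}_{r_0,w}$ has. We do not determine the least $n_0$, nor the set $\mathcal C_n$ for $n<n_0$ or $\theta q\leq1$.
\end{enumerate}
\end{remark}

We prepare the proof with two lemmas. For $\lambda>1$ let $P_I(t)=(1+|t-t_I|/|I|)^{-\lambda}$.

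\begin{lemma}\label{L:average}
Let $1\leq p<+\infty$, let $u_I\geq0$, $I\in\mathcal D$, be measurable functions, and let $y_I=\fint_{I^*}u_I$. Then $\|\sum_Iy_IP_I\|_{L^p(0,1)}\leq c\,\|\sum_Iu_I\mathbf 1_{I^*}\|_{L^p(0,1)}$.
\end{lemma}

\begin{proof}
Let $M$ be the Hardy--Littlewood maximal operator and $\psi\geq0$. We have $\int P_I\psi\leq c|I|\inf_{I^*}M\psi$, hence $\int\psi\sum_Iy_IP_I\leq c\int M\psi\sum_Iu_I\mathbf 1_{I^*}$. The claim follows by duality, since $M$ is bounded on $L^{p'}$ for $1<p'\leq+\infty$.
\end{proof}

Fix $\varepsilon=\frac12(\theta-\frac1q)$ and $\Lambda=\frac12(1+\theta)$. For nonnegative numbers $x_I$ let $\|x\|=(\sum_I|I|x_I^q)^{1/q}$, or $\|x\|=\sup_Ix_I$ if $q=+\infty$.

\begin{lemma}\label{L:envelope}
If $0<\|x\|<+\infty$, there are positive numbers $\rho_I\geq|I|^\theta x_I$ with $\|(|I|^{-\theta}\rho_I)_I\|\leq c\|x\|$ and
\begin{equation}\label{E:regular}
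\frac1{16}\Big(\frac{|J|}{|I|}\Big)^\Lambda\leq\frac{\rho_J}{\rho_I}\leq16\Big(\frac{|J|}{|I|}\Big)^\varepsilon\qquad\text{if $|J|\leq|I|$ and $|t_I-t_J|\leq8|I|$.}
\end{equation}
\end{lemma}

\begin{proof}
Put $\Delta_{IJ}=\max\{|I|,|J|,|t_I-t_J|\}$ and
\[\Gamma_{IJ}=\Big(\frac{|I|}{\Delta_{IJ}}\Big)^\Lambda\Big(\frac{\Delta_{IJ}}{|J|}\Big)^\varepsilon,\qquad\rho_I=\sup_{J\in\mathcal D}\Gamma_{IJ}|J|^\theta x_J.\]
Then $\rho_I>0$ and $\rho_I\geq|I|^\theta x_I$. For $q=+\infty$ the norm bound follows from $\Gamma_{IJ}|J|^\theta\leq|I|^\theta$. Let $q<+\infty$ and fix $J$. For $m,i\geq0$ there are at most $c2^i$ intervals $I$ with $2^m|J|\leq\Delta_{IJ}<2^{m+1}|J|$ and $|I|=2^{m-i}|J|$, and every $I$ is of this form. Hence
\[\sum_I|I|^{1-\theta q}\,\Gamma_{IJ}^q\leq c\,|J|^{1-\theta q}\sum_{m,i\geq0}2^{-i(\Lambda-\theta)q}\,2^{-m(\theta q-1-\varepsilon q)}\leq c\,|J|^{1-\theta q}.\]
Bounding $\rho_I^q$ by $\sum_J\Gamma_{IJ}^q|J|^{\theta q}x_J^q$ gives the norm bound.

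For any $I,J,K\in\mathcal D$ we have $\Delta_{IK}\leq\Delta_{IJ}+\Delta_{JK}\leq2\Delta_{IJ}\Delta_{JK}/|J|$. Therefore $\Gamma_{IJ}\Gamma_{JK}\leq2\Gamma_{IK}$, and so $\Gamma_{IJ}\rho_J\leq2\rho_I$. In the situation of (\ref{E:regular}) we have $\Gamma_{IJ}\geq\frac18(|I|/|J|)^\varepsilon$ and $\Gamma_{JI}\geq\frac18(|J|/|I|)^\Lambda$, which gives both inequalities.
\end{proof}

Note that (\ref{E:regular}) implies $\rho_J\leq16|J|^\varepsilon\rho_{[0,1)}$ for all $J\in\mathcal D$.

\begin{proof}[Proof of Theorem \ref{T:class} (i)]
Let $f=\varphi\circ X\in\mathcal C_n$. By Remark \ref{R:main} (iii), $f\in L^1$. We may assume that $X$ is not constant. Put $x_I=|I|^{-\theta}\diam X(I^*)$. Then $\|x\|\leq c[X]_{\theta,q}$. This is clear for $q=+\infty$. Otherwise fix $\tilde\theta\in(\frac1q,\theta)$. The embedding (\ref{E:Sob}) of $W^{\tilde\theta,q}$ into a H\"older space, rescaled to $I^*$, gives
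\[|I|\,x_I^q\leq c\,|I|^{(\tilde\theta-\theta)q}\int_{I^*}\int_{I^*}\frac{|X_t-X_\tau|^q}{|t-\tau|^{1+\tilde\theta q}}\,d\tau\,dt.\]
The sum of $|I|^{(\tilde\theta-\theta)q}$ over all $I$ with $t,\tau\in I^*$ is at most $c|t-\tau|^{(\tilde\theta-\theta)q}$, and the bound on $\|x\|$ follows.

Take $\rho_I\geq\diam X(I^*)$ from Lemma \ref{L:envelope}. By (\ref{E:twopoint}),
\[\osc_If\leq c\,\rho_I^s\,y_I,\qquad\text{where}\quad y_I=\fint_{I^*}u_I,\quad u_I(t)=\rho_I^{-s}\int_0^{4\rho_I}\omega(X_t,a)\,\frac{da}{a}.\]
Fix $t$ and $a>0$ and consider the intervals $I$ with $t\in I^*$ and $4\rho_I>a$. They are finite in number, with at most nine in each generation. If $J$ is a shortest one, then $\rho_I\geq c^{-1}(|I|/|J|)^\varepsilon a$ by (\ref{E:regular}). So the sum of $\rho_I^{-s}$ over these intervals is at most $ca^{-s}$. Consequently $\sum_Iu_I(t)\mathbf 1_{I^*}(t)\leq c\,O_s(X_t)\leq c\,\mathcal U(t)$, and $\sum_Iy_I\mathbf 1_I\in L^p$ by Lemma \ref{L:average}. H\"older's inequality for sums gives
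\[\Big(\sum_I\big(|I|^{-s\theta}\osc_If\big)^w\mathbf 1_I\Big)^{1/w}\leq c\,\Big(\sum_I\big(|I|^{-\theta}\rho_I\big)^q\mathbf 1_I\Big)^{s/q}\sum_Iy_I\mathbf 1_I,\]
with the usual change for $q=+\infty$. The first factor is in $L^{q/s}$ and the second in $L^p$, so the product is in $L^{r_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class} (ii)]
Let $f\in F^{s\theta}_{r_0,w}(0,1)$. We may assume that $f$ is not constant. Constants may now depend on $f$. We will take $n_0>1+1/\varepsilon$, so that $\lambda:=\varepsilon(n-1+s)>1$, and we use this $\lambda$ in $P_I$.

\emph{Step 1: Factorization.} Let $\xi_I=|I|^{-s\theta}\osc_If$ and $\Sigma=(\sum_I\xi_I^w\mathbf 1_I)^{1/w}$. Then $\Sigma>0$ and $\Sigma\in L^{r_0}$. Put
\[x_I=\Big(\xi_I^w\fint_I\Sigma^{r_0-w}\Big)^{1/q},\qquad u_I=\xi_I^w\,\Sigma^{r_0/p-w}\,\mathbf 1_I,\qquad y_I=\fint_{I^*}u_I,\]
with $x_I=1$ if $q=+\infty$. For $q<+\infty$ we have $\|x\|^q=\int\Sigma^{r_0}<+\infty$. Moreover, $\sum_Iu_I=\Sigma^{r_0/p}\in L^p$. Since $(r_0-w)\frac sq+\frac{r_0}p-w=0$ and $\frac{sw}q+w=1$, H\"older's inequality gives
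\[1\leq\Big(\fint_I\Sigma^{r_0-w}\Big)^{s/q}\fint_I\Sigma^{r_0/p-w}.\]
Thus $\xi_I\leq8x_I^sy_I$. With $\rho_I$ from Lemma \ref{L:envelope}, and using Lemma \ref{L:average}, we obtain
\begin{equation}\label{E:factor}
\osc_If\leq8\rho_I^s\,y_I\qquad\text{and}\qquad\sum_Iy_IP_I\in L^p(0,1).
\end{equation}

\emph{Step 2: The path.} Let $\zeta_I(t)=\min\{1,2(1-|t-t_I|/|I|)_+\}$. This function equals one on $I$, vanishes for $|t-t_I|\geq|I|$ and has Lipschitz constant $2/|I|$. Let $N$ be an integer to be chosen, and let $n\geq6N$. Label $6N$ orthonormal vectors in $\R^n$ by $\mathbb Z_N\times\mathbb Z_6$, and let $e_I$ be the vector with label $(j\bmod N,\,i\bmod6)$ if $I$ is the $i$-th interval of $\mathcal D_j$. Define
\[X_t=\sum_{I\in\mathcal D}\rho_I\,\zeta_I(t)\,e_I.\]
The series converges uniformly. For $t\neq\tau$ let $I=I(t,\tau)$ be the dyadic interval with $t\in I$ and $2|I|\leq|t-\tau|<4|I|$. We claim that for suitable $N$
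\begin{equation}\label{E:embed}
\tfrac12\,\rho_{I}\leq|X_t-X_\tau|\leq c\,\rho_{I}.
\end{equation}
In each generation at most four intervals $J$ contribute to $X_t-X_\tau$, and they satisfy $|t_J-t_I|<6\max\{|I|,|J|\}$. By (\ref{E:regular}), those with $|J|=2^{-m}|I|$, $m\geq0$, contribute at most $C2^{-m\varepsilon}\rho_I$, where $C$ is an absolute constant. Those with $|J|=2^m|I|$ satisfy $|\zeta_J(t)-\zeta_J(\tau)|\leq8\cdot2^{-m}$ and contribute at most $C2^{-m(1-\Lambda)}\rho_I$. This gives the upper bound. In the direction $e_I$ the only contribution from the generation of $I$ is $\rho_I(\zeta_I(t)-\zeta_I(\tau))=\rho_I$, and all others come from $m\in\{N,2N,\dots\}$. So the lower bound holds once
\[C\sum_{l\geq1}\big(2^{-lN\varepsilon}+2^{-lN(1-\Lambda)}\big)\leq\tfrac12.\]
This fixes $N$, and with it $n_0$, in terms of $\theta$ and $q$.

By (\ref{E:embed}) the path is injective. The pairs with $I(t,\tau)=I$ have measure at most $4|I|^2$, so $[X]_{\theta,q}\leq c\|(|I|^{-\theta}\rho_I)_I\|<+\infty$. If $J\in\mathcal D$, $|t-t_J|\leq|J|$ and $z=|t-\tau|/|J|$, then (\ref{E:embed}) and (\ref{E:regular}) give
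\begin{equation}\label{E:distance}
c^{-1}\rho_J\min\{z^\varepsilon,z^\Lambda\}\leq|X_t-X_\tau|\leq c\,\rho_J\max\{z^\varepsilon,z^\Lambda\}.
\end{equation}

\emph{Step 3: Decomposition of $f$.} For $J\in\mathcal D_j$ let $\psi_J=\zeta_J/\sum_{I\in\mathcal D_j}\zeta_I$, and put $Q_jf=\sum_{J\in\mathcal D_j}f_J\psi_J$. The operators $Q_j$ are uniformly bounded on $L^1$ and approximate continuous functions on $[0,1]$ uniformly, so $Q_jf\to f$ in $L^1$. The function $Q_0f$ is constant, and for $j\geq1$
\[Q_jf-Q_{j-1}f=\sum_{J\in\mathcal D_j}\alpha_J,\qquad\alpha_J=\psi_J\sum_{I\in\mathcal D_{j-1}}(f_J-f_I)\,\psi_I.\]
If $\psi_J\psi_I\not\equiv0$, then $I\cap(0,1)\subset J^*$, so $|f_J-f_I|\leq c\osc_Jf$. By (\ref{E:factor}), $|\alpha_J|\leq c\rho_J^sy_J$ and $\alpha_J$ has Lipschitz constant at most $c\rho_J^sy_J/|J|$. It vanishes for $|t-t_J|\geq|J|$.

\emph{Step 4: The function $\varphi$.} Since $\min\{1,z\}\leq\min\{z^\varepsilon,z^\Lambda\}$, Step 3 and (\ref{E:distance}) show that $\alpha_J\circ X^{-1}$ is Lipschitz on the range of $X$ with constant $c\rho_J^{s-1}y_J$. It vanishes outside a ball $B(X_{t_J},c\rho_J)$. Extend it to $\R^n$ with the same Lipschitz constant and supremum norm, and multiply by a cutoff function for this ball. This gives a Lipschitz function $\varphi_J$ with
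\[\varphi_J\circ X=\alpha_J,\qquad|\varphi_J|+\rho_J|\nabla\varphi_J|\leq c\,\rho_J^s\,y_J\,\mathbf 1_{B(X_{t_J},2c\rho_J)}.\]
Hence
\[\|\varphi_J\|_{W^{1,1}}\leq c\,y_J\,\rho_J^{n-1+s}\leq c\,y_J|J|^\lambda\leq c\,y_J|J|,\]
which is summable over $J$ by (\ref{E:factor}). Using (\ref{E:distance}) once more,
\[U^{1-s}\|D\varphi_J\|(X_t)\leq c\,y_J\Big(1+\frac{|X_t-X_{t_J}|}{\rho_J}\Big)^{-(n-1+s)}\leq c\,y_JP_J(t).\]
Let $\varphi_0\in C_c^\infty(\R^n)$ be equal to the constant $Q_0f$ on the range of $X$, and put $\varphi=\varphi_0+\sum_{|J|<1}\varphi_J$. Then $\varphi\in W^{1,1}(\R^n)$, and $X\in V(\varphi,s,p)$ by (\ref{E:factor}).

Finally, let $\Phi_j=\sum_{|J|<2^{-j}}\varphi_J$. Then $\varphi-\Phi_j$ is continuous and $(\varphi-\Phi_j)\circ X=Q_jf$. Applying (\ref{E:onepoint}) with $\rho=1$ and (\ref{E:OU}) to $\Phi_j$, we find that for almost all $t$
\[|\varphi\circ X(t)-Q_jf(t)|\leq c\,\|\Phi_j\|_{L^1(\R^n)}+c\sum_{|J|<2^{-j}}y_JP_J(t)\longrightarrow0\qquad\text{as $j\to\infty$.}\]
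Since $Q_jf\to f$ in $L^1$, we conclude that $\varphi\circ X=f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D. Aalto, J. Kinnunen, \emph{Maximal functions in Sobolev spaces}, in: Sobolev Spaces in Mathematics I, Springer, New York, 2009, 25--67.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{Assouad} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France 111 (1983), 429--448.

\bibitem{CLV} Z. Chen, L. Leskel\"a, L. Viitasaari, \emph{Pathwise Stieltjes integrals of discontinuously evaluated stochastic processes}, Stochastic Process. Appl. 129 (2019), 2723--2757.

\bibitem{CKR} Z. Ciesielski, G. Kerkyacharian, B. Roynette, \emph{Quelques espaces fonctionnels associ\'es \`a des processus gaussiens}, Studia Math. 107 (1993), 171--204.

\bibitem{DNPV} E. Di Nezza, G. Palatucci, E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

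\bibitem{FJ} M. Frazier, B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{GIP} M. Gubinelli, P. Imkeller, N. Perkowski, \emph{A Fourier analytic approach to pathwise stochastic integration}, Electron. J. Probab. 21 (2016), no. 2.

\bibitem{Hedberg} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{HTV20} M. Hinz, J. M. T\"olle, L. Viitasaari, \emph{Variability of paths and differential equations with $BV$-coefficients}, Ann. Inst. Henri Poincar\'e Probab. Stat. 59 (2023), 2036--2082; arXiv:2003.11698.

\bibitem{HTV22} M. Hinz, J. M. T\"olle, L. Viitasaari, \emph{Sobolev regularity of occupation measures and paths, variability and compositions}, Electron. J. Probab. 27 (2022), no. 73, 1--29; arXiv:2105.06249.

\bibitem{HTV24} M. Hinz, J. M. T\"olle, L. Viitasaari, \emph{Variability and the existence of rough integrals with irregular coefficients}, Electron. Commun. Probab. 30 (2025), 1--12; arXiv:2407.06907.

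\bibitem{HTV25} M. Hinz, J. M. T\"olle, L. Viitasaari, \emph{On fractal minimizers and potentials of occupation measures}, preprint, arXiv:2512.14248.

\bibitem{JM} S. Jaffard, Y. Meyer, \emph{Wavelet methods for pointwise regularity and local oscillations of functions}, Mem. Amer. Math. Soc. 123 (1996), no. 587.

\bibitem{JW} A. Jonsson, H. Wallin, \emph{Function Spaces on Subsets of $\R^n$}, Math. Rep. 2, Harwood, 1984.

\bibitem{MP24} T. Matsuda, N. Perkowski, \emph{An extension of the stochastic sewing lemma and applications to fractional stochastic calculus}, Forum Math. Sigma 12 (2024), e52.

\bibitem{Nguyen} H.-M. Nguyen, \emph{Some new characterizations of Sobolev spaces}, J. Funct. Anal. 237 (2006), 689--720.

\bibitem{Triebel83} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\bibitem{Triebel92} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, Basel, 1992.

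\bibitem{Triebel10} H. Triebel, \emph{Bases in Function Spaces, Sampling, Discrepancy, Numerical Integration}, European Mathematical Society, Z\"urich, 2010.

\bibitem{Yaskov} P. Yaskov, \emph{On pathwise Riemann--Stieltjes integrals}, Statist. Probab. Lett. 150 (2019), 101--107.

\bibitem{Zahle} M. Z\"ahle, \emph{Integration with respect to fractal functions and stochastic calculus I}, Probab. Theory Related Fields 111 (1998), 333--374.

\end{thebibliography}

\end{document}
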